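\documentclass[amsthm]{elsart}
\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\di}{{\rm d}}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of Smirnov's theorem on carrier cones of ultrafunctionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov [arXiv:0811.1342] proved that the canonical mapping from the Gelfand--Shilov space $S^{\prime 0}_\alpha(\mathbb R^k)$, $\alpha>1$, to the
space $\mathcal U(\mathbb R^k)$ of Fourier transforms of hyperfunctions is injective, and that a functional and its image have the same carrier cones.
His proof combines H\"ormander's $L^2$-estimates, a construction of plurisubharmonic weights, and a theorem on inductive systems over quasi-lattices.
We give a short proof that needs none of these. The required extension of a functional is obtained as a limit, by multiplying test functions by
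explicit entire cutoffs. All closed cones are treated at once, and the only tools are the Phragm\'en--Lindel\"of principle for a half-plane and the
Banach--Steinhaus theorem.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{s1}

The test functions in the Gelfand--Shilov space $S^0_\alpha(\R^k)$, $\alpha>1$, are entire~\cite{GS}, so a functional on this space has no support in
the ordinary sense. Soloviev~\cite{Sol1,Sol2} found that it can still be localized in direction, by means of \emph{carrier cones}. For $\alpha=1$ the
test function space is zero, but its counterparts over proper cones are not. Smirnov~\cite{AIM} assembled their duals into a space $\mathcal U(\R^k)$
of \emph{ultrafunctionals}, defined carrier cones for its elements, and identified it with the Fourier transform of the space of Sato's
hyperfunctions. In~\cite{Sm}, he showed that the two notions of carrier cone agree.

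\begin{thm}[Smirnov]
\label{t1} For every $\alpha>1$, the canonical mapping $\varepsilon^\alpha\colon S^{\prime 0}_\alpha(\R^k)\to\mathcal U(\R^k)$ is injective, and a
nonempty closed cone $K$ carries $u\in S^{\prime 0}_\alpha(\R^k)$ if and only if it carries $\varepsilon^\alpha u$.
\end{thm}

Our purpose is to give an elementary proof of this theorem. We start with the definitions, which are those of~\cite{AIM,Sm}. We always write $z=x+iy$
with $x,y\in\R^k$, set $|x|=\max_j|x_j|$, and denote the distance from $x$ to a set $E$ by $\delta_E(x)$. Cones are nonempty. A closed cone $M$ is
\emph{proper} if some linear form is positive on $M\setminus\{0\}$, and $\mathcal P(K)$ stands for the set of proper closed subcones of $K$. A
\emph{conic neighborhood} of $K$ is a cone $W\supset K$ for which $W\setminus\{0\}$ is open.

\begin{defn}
\label{d1} Given $\gamma\geq1$, $A,B>0$, and a cone $W$, let $S^{0,B}_{\gamma,A}(W)$ be the Banach space of entire functions on $\C^k$ for which the
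norm
\[
\sup_{z\in\C^k}|f(z)|\exp\left(|x/A|^{1/\gamma}-B\delta_W(x)-B|y|\right)
\]
is finite. For a closed cone $K$, the inductive limit of these spaces over all $A,B>0$ and all conic neighborhoods $W$ of $K$ is denoted by
$S^0_\gamma(K)$, and its dual by $S^{\prime 0}_\gamma(K)$. The cone $K$ carries $u\in S^{\prime 0}_\alpha(\R^k)$ if $u$ extends continuously to
$S^0_\alpha(K)$.
\end{defn}

The inclusions $S^0_1(M)\subset S^0_\gamma(M)$ and, for $M\subset M'$, $S^0_\gamma(M')\subset S^0_\gamma(M)$ are continuous. By
$\varinjlim_{M\in\mathcal P(K)}S^{\prime 0}_\gamma(M)$ one means the quotient of $\bigoplus_{M\in\mathcal P(K)}S^{\prime 0}_\gamma(M)$ by the linear
span of the elements
\begin{equation}\label{rel}
\iota_M w-\iota_{M'}\bigl(w|_{S^0_\gamma(M')}\bigr),\qquad M\subset M',\quad w\in S^{\prime 0}_\gamma(M),
\end{equation}
where $\iota_M$ is the inclusion of the summand indexed by $M$.

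\begin{defn}
\label{d2} The space of ultrafunctionals is $\mathcal U(\R^k)=\varinjlim_{M\in\mathcal P(\R^k)}S^{\prime 0}_1(M)$. A closed cone $K$ carries an
ultrafunctional if the latter is the class of a finite sum $\sum\iota_Mv_M$ in which all $M$ belong to $\mathcal P(K)$.
\end{defn}

The definition of $\varepsilon^\alpha$ rests on the fact~\cite[Lemma~2.8]{AIM} that, for $\alpha>1$ and any closed cone $K$, restriction of
functionals induces a bijection
\begin{equation}\label{iso}
\varinjlim\nolimits_{M\in\mathcal P(K)}S^{\prime 0}_\alpha(M)\to S^{\prime 0}_\alpha(K).
\end{equation}
Thus every $u\in S^{\prime 0}_\alpha(\R^k)$ can be written as a finite sum
\begin{equation}\label{dec}
u=\sum_M u_M|_{S^0_\alpha(\R^k)},\qquad u_M\in S^{\prime 0}_\alpha(M),\quad M\in\mathcal P(\R^k),
\end{equation}
and $\varepsilon^\alpha u$ is the class of $\sum_M\iota_M(u_M|_{S^0_1(M)})$, whichever decomposition is taken. If $K$ carries $u$, then
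by~(\ref{iso}) the cones in~(\ref{dec}) can be chosen inside $K$, and so $K$ carries $\varepsilon^\alpha u$. This is the formal half of
Theorem~\ref{t1}, obtained just as in~\cite{Sm}. What has to be proved is the converse and the injectivity. For these we use nothing
from~\cite{AIM,Sm,Sol1,Sol2} beyond the definitions just given.

Injectivity was first obtained in~\cite{AIM} from the theory of hyperfunctions. For the statement about carrier cones, the only proof we know of is
the one in~\cite{Sm}. Like Soloviev's earlier theorems on restricting functionals to a smaller nontrivial test function space~\cite{Sol3}, it relies
on splitting a test function with a smoothed characteristic function of a cone and restoring analyticity by H\"ormander's $L^2$-estimates. This calls
for a delicate construction of plurisubharmonic weights. A density lemma and the open mapping theorem then settle the case of proper cones. The
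general case is deduced from the localization theorems of~\cite{AIM,Sol1,Sol2} and a theorem on inductive systems over distributive quasi-lattices.

We keep the idea of a smoothed characteristic function, but apply it on one shell $n\leq|x|\leq4n$ at a time. On a single shell an \emph{entire}
cutoff with exponentially small error is available, so there is no $\bar\partial$-equation to solve. No algebraic theory is needed either, because the
hypothesis on $\varepsilon^\alpha u$ involves only finitely many relations~(\ref{rel}), and each of them can be estimated directly.

The building blocks of our cutoffs are classical. Replacing one cutoff by a sequence adapted to the scale is Ehrenpreis's device, familiar from the
theory of the analytic wave front set~\cite[Secs.~1.4 and~8.4]{Hoermander}. We use powers of $\sin z/z$, as in Jackson's kernels, and the Poisson
distribution function with its Chernoff bounds. The function $\sin z/z$ and exponentials decreasing on a cone also underlie the weights of~\cite{Sm}.

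The cutoffs are constructed in Section~\ref{s2}, and Theorem~\ref{t1} is proved in Section~\ref{s3}.

\section{Entire cutoff functions}
\label{s2}

Below, $n$ runs over the positive integers and $|x|_n=\max(n,|x|)$. For a sequence of entire functions $g_n$, the notation ``$g_n\preceq\omega_n(x)$
for $x\in D_n$'' means that
\[
|g_n(x+iy)|\leq C\,\omega_n(x)\,e^{b|y|},\qquad x\in D_n,\quad y\in\R^k,
\]
with constants $C$ and $b$ \emph{independent of $n$}. Such estimates can be added and multiplied. We call the sequence \emph{tame} if $g_n\preceq
e^{c|x|}$ on $\R^k$ for some $c$. Sums and products of tame sequences are tame.

This section is concerned with the following result. It provides, for each of finitely many proper cones, an approximation of the constant $1$ that
decreases exponentially near that cone, in such a way that different cones get almost the same function.

\begin{thm}\label{t2}
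Let $\mathcal F$ be a finite set of proper closed cones and $R>0$. There are conic neighborhoods $U_M$ of the cones $M\in\mathcal F$ and tame
sequences $\theta^M_n$ such that, for all $M,M'\in\mathcal F$,
\begin{align}
1-\theta^M_n&\preceq e^{-Rn}&&\text{for } |x|\leq n,\label{a}\\
\theta^M_n-\theta^{M'}_n&\preceq e^{-2Rn}&&\text{for } |x|\leq 2n,\label{b}\\
\theta^M_n&\preceq e^{-R|x|}&&\text{for } x\in U_M,\ |x|\geq 2n,\label{c}\\
\theta^M_n&\preceq 1&&\text{for } x\in U_M.\label{d}
\end{align}
\end{thm}

Any family $\theta=(\theta^M_n)$ with these properties will be called a \emph{cutoff system of order $R$} on $\mathcal F$. We obtain one from a lemma
that will be used again in Section~\ref{s3}.

\begin{lem}\label{l1}
Let $E\subset\R^k$ be nonempty and $d,r>0$. There are entire functions $\chi_n$ such that $\chi_n\preceq1$ on $\R^k$ and
\[
1-\chi_n\preceq e^{-rn}\quad\text{for } x/n\in E,\qquad\quad \chi_n\preceq e^{-rn}\quad\text{for } \delta_E(x/n)\geq d.
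\]
\end{lem}

\begin{proof}
Put $s(z)=\prod_j(\sin z_j/z_j)^2$ and $h(x)=\prod_j\min(1,x_j^{-2})$. Then
\[
|s(z)|\leq h(x)e^{2k|y|},\qquad h(x)\leq|x|^{-2},\qquad \int_{\R^k}h(x)\,\di x=4^k.
\]
Since $s(t)\geq2^{-k}$ for real $t$ with $|t|\leq1$, we have $I_n=\int_{\R^k}s(t)^n\,\di t\geq2^{-kn}$. Define $\rho,\lambda>0$ by $\rho^2=2^ke^r$
and $\lambda=2\rho/d$, and consider the entire functions
\[
\chi_n(z)=\frac1{I_n}\int_G s(\lambda z/n-t)^n\,\di t,\qquad G=\{t\in\R^k:\delta_E(t/\lambda)<d/2\}.
\]
The same expression with $\R^k\setminus G$ in place of $G$ equals $1-\chi_n(z)$ for real $z$, and hence for all $z$. We have $|\lambda x/n-t|\geq\rho$
if $x/n\in E$ and $t\notin G$, and also if $\delta_E(x/n)\geq d$ and $t\in G$. So $|1-\chi_n(z)|$ in the first case and $|\chi_n(z)|$ in the second
are at most
\[
2^{kn}e^{2k\lambda|y|}\int_{|t|\geq\rho}h(t)^n\,\di t\leq 2^{kn}4^k\rho^{-2(n-1)}e^{2k\lambda|y|}=4^k\rho^2e^{-rn}e^{2k\lambda|y|}.
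\]
Finally, $|\chi_n(z)|\leq2^{kn}4^ke^{2k\lambda|y|}$ on $\C^k$, and $0\leq\chi_n\leq1$ on $\R^k$. For fixed $x$ and $y$, the function
$\zeta\mapsto\chi_n(x+\zeta y)e^{2ik\lambda|y|\zeta}$ is therefore bounded in the upper half-plane and has modulus at most $1$ on the real axis. By
the Phragm\'en--Lindel\"of principle, its modulus at $\zeta=i$ is at most $1$. That is, $|\chi_n(z)|\leq e^{2k\lambda|y|}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t2}$]
For $\zeta=\xi+i\eta\in\C$, let $P_m(\zeta)=e^{-\zeta}\sum_{j<m}\zeta^j/j!$. Inserting the factor $2^{j-m}\geq1$ in the terms of the exponential series
with $j\geq m$, and the factor $2^{m-j}\geq 1$ in those with $j<m$, we get
\begin{align}
|1-P_m(\zeta)|&\leq2^{-m}e^{3|\zeta|},\label{p1}\\
|P_m(\zeta)|&\leq e^{-\xi}\min\bigl(e^{|\zeta|},2^me^{|\zeta|/2}\bigr)\leq\min\bigl(1,2^me^{-\xi/2}\bigr)e^{|\eta|}\quad\text{if }\xi\geq0.\label{p2}
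\end{align}
For each $M\in\mathcal F$, take a real linear form $l_M$ with $l_M(x)>2R|x|$ on $M\setminus\{0\}$, extend it complex-linearly to $\C^k$, and set
$U_M=\{0\}\cup\{x:l_M(x)>2R|x|\}$. Choose $L>0$ such that $|l_M(x)|\leq L|x|$ for all $M$ and $x$, and an integer $N$ such that $2^N\geq e^{6L+2R}$.
By~(\ref{p1}) and~(\ref{p2}), the sequences $p^M_n(z)=P_{Nn}(l_M(z))$ are tame and satisfy
\begin{align}
1-p^M_n&\preceq e^{-2Rn}&&\text{for }|x|\leq2n,\label{p3}\\
p^M_n&\preceq\min\bigl(1,2^{Nn}e^{-R|x|}\bigr)&&\text{for }x\in U_M.\label{p4}
\end{align}
Lemma~\ref{l1} with $E=\{|x|\leq1\}$, $d=1$, and $r=N\log2$ gives $\chi_n\preceq1$ such that $1-\chi_n\preceq2^{-Nn}$ for $|x|\leq n$ and
$\chi_n\preceq2^{-Nn}$ for $|x|\geq2n$. We set
\[
\theta^M_n=\chi_n\,p^M_n.
\]
Then~(\ref{c}) and~(\ref{d}) follow from~(\ref{p4}). Estimates~(\ref{a}) and~(\ref{b}) follow from~(\ref{p3}), because
$1-\theta^M_n=(1-\chi_n)+\chi_n(1-p^M_n)$ and $\theta^M_n-\theta^{M'}_n=\chi_n(p^M_n-p^{M'}_n)$.
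\end{proof}

All the errors caused by the cutoffs will be of the following kind.

\begin{defn}\label{d3}
Let $\gamma\geq1$. A tame sequence $g_n$ is $\gamma$-small on a closed cone $M$ if, for some $a>0$ and some conic neighborhood $U$ of $M$,
\[
g_n\preceq\exp\bigl(-a|x|_n^{1/\gamma}\bigr)\qquad\text{whenever } x\in U\text{ or }|x|\leq n.
\]
\end{defn}

To turn such bounds into bounds for norms, note that every conic neighborhood $U$ of $M$ contains a conic neighborhood $V$ of $M$ such that, for some
$c>0$,
\begin{equation}\label{geom}
|x|\leq c\,\delta_V(x),\qquad x\notin U.
\end{equation}
Indeed, the trace of $M$ on the unit sphere has an open neighborhood in the sphere whose closure lies in $U$. If $V$ is the cone over this
neighborhood, origin included, then~(\ref{geom}) holds by compactness and homogeneity.

\begin{lem}\label{l2}
Let $M$ be a closed cone and $\gamma\geq1$.
\begin{itemize}
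\item[{\rm A.}] Let $U$ be a conic neighborhood of $M$ and $a,b>0$. The entire functions $g$ such that $|g(z)|\leq e^{b|x|+b|y|}$ on $\C^k$ and
$|g(z)|\leq e^{-a|x|^{1/\gamma}+b|y|}$ for $x\in U$ form a bounded subset of $S^0_\gamma(M)$.

\item[{\rm B.}] If $g_n$ is $\gamma$-small on $M$, then $g_n\in S^0_\gamma(M)$ and $\sum_n|w(g_n)|<\infty$ for every $w\in S^{\prime 0}_\gamma(M)$.
\end{itemize}
\end{lem}

\begin{proof}
A. By~(\ref{geom}), we have $b|x|\leq a-a|x|^{1/\gamma}+(a+b)c\,\delta_V(x)$ for $x\notin U$. Hence each such $g$ has norm at most $e^a$ in
$S^{0,B}_{\gamma,A}(V)$, where $A=a^{-\gamma}$ and $B=b+(a+b)c$.

B. With $a$ and $U$ as in Definition~\ref{d3}, put $h_n=\exp(an^{1/\gamma}/2)\,g_n$. Then $h_n\preceq\exp(-a|x|^{1/\gamma}/2)$ whenever $x\in U$ or
$|x|\leq n$, while $|h_n(z)|\leq e^{a|x|}|g_n(z)|$ for $|x|>n$. By part~A, the sequence $h_n$ is bounded in $S^0_\gamma(M)$. Therefore
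$w(g_n)=O(\exp(-an^{1/\gamma}/2))$, which is summable.
\end{proof}

\section{Proof of Theorem~\ref{t1}}
\label{s3}

Suppose that $K$ carries $\varepsilon^\alpha u$, and fix a decomposition~(\ref{dec}). By Definition~\ref{d2}, the element
$\sum_M\iota_M(u_M|_{S^0_1(M)})$ differs from some $\sum_{M\subset K}\iota_Mv_M$ by a finite sum of elements~(\ref{rel}) with $\gamma=1$. Let
$\mathcal F$ be the finite set of all cones occurring here. From now on $M$ and $M'$ range over $\mathcal F$, and missing terms are taken to be zero.
We thus have functionals $v_M,w_{MM'}\in S^{\prime 0}_1(M)$ such that
\begin{equation}\label{key}
\sum_Mu_M(h^M)=\sum_{M\subset K}v_M(h^M)+\sum_{M\subset M'}w_{MM'}\bigl(h^M-h^{M'}\bigr)
\end{equation}
for every family of functions $h^M\in S^0_1(M)$. If $\varepsilon^\alpha u=0$, we can take all $v_M$ equal to zero.

We say that a cutoff system $\theta$ of order $R\geq1$ on $\mathcal F$ is \emph{admissible} for an entire function $f$ if, for some $C$,
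\begin{equation}\label{adm}
|f(z)|\leq Ce^{(R-1)(|x|+|y|)},\qquad z\in\C^k.
\end{equation}
For $f\in S^{0,B}_{\alpha,A}(W)$, this holds with any $R\geq B+1$ and with $C$ equal to the norm of $f$. By~(\ref{c}) and Lemma~\ref{l2}(A), for fixed
$n$ and $C$ the products $f\theta^M_n$ with $f$ satisfying~(\ref{adm}) form a bounded subset of $S^0_1(M)$. Consequently,
\begin{equation}\label{lam}
\Lambda^\theta_n(f)=\sum_Mu_M(f\theta^M_n)
\end{equation}
is defined whenever $\theta$ is admissible for $f$, and $\Lambda^\theta_n$ is a continuous linear functional on $S^{0,B}_{\alpha,A}(W)$ if $R\geq B+1$.
Moreover, (\ref{b}), (\ref{c}), and~(\ref{adm}) show that $f(\theta^M_n-\theta^{M'}_n)\preceq e^{-|x|_n}$ whenever $|x|\leq2n$ or $x\in U_M\cap
U_{M'}$. Hence
\begin{equation}\label{comp}
f\bigl(\theta^M_n-\theta^{M'}_n\bigr)\ \text{ is $1$-small on $M$ if } M\subset M'.
\end{equation}

The extension of $u$ will be the limit of~(\ref{lam}). One estimate gives both the existence of this limit and its independence of $\theta$.

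\begin{lem}\label{l3}
If cutoff systems $\theta$ and $\tilde\theta$ are admissible for $f\in S^0_\alpha(K)$, then
\[
\sum_n\bigl|\Lambda^{\tilde\theta}_{n+1}(f)-\Lambda^\theta_n(f)\bigr|<\infty.
\]
\end{lem}

Let us first see how the theorem follows.

\begin{proof}[Proof of Theorem~$\ref{t1}$]
By Theorem~\ref{t2}, every $f\in S^0_\alpha(K)$ has an admissible cutoff system $\theta$. Lemma~\ref{l3} with $\tilde\theta=\theta$ shows that
\[
\hat u(f)=\lim_{n\to\infty}\Lambda^\theta_n(f)
\]
exists, and with arbitrary $\tilde\theta$ it shows that the limit is the same for all admissible systems. On each of the Banach spaces
$S^{0,B}_{\alpha,A}(W)$ that make up $S^0_\alpha(K)$, a single system of order $B+1$ serves for all $f$. There $\hat u$ is a pointwise limit of
continuous linear functionals, and so is linear and continuous by the Banach--Steinhaus theorem. Thus $\hat u\in S^{\prime 0}_\alpha(K)$.

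Now let $f\in S^0_\alpha(\R^k)$, so that $f\preceq\exp(-a|x|^{1/\alpha})$ on $\R^k$ for some $a>0$. By~(\ref{a}) and~(\ref{d}), the sequence
$f(1-\theta^M_n)$ is $\alpha$-small on $M$. Therefore~(\ref{dec}) and Lemma~\ref{l2}(B) give
\[
u(f)-\Lambda^\theta_n(f)=\sum_Mu_M\bigl(f(1-\theta^M_n)\bigr)\to0.
\]
So $\hat u$ extends $u$, and $K$ carries $u$.

If $\varepsilon^\alpha u=0$, we apply~(\ref{key}) with $v_M=0$ and $h^M=f\theta^M_n$. By~(\ref{comp}) and Lemma~\ref{l2}(B), we get
$\Lambda^\theta_n(f)\to0$. Hence $u(f)=0$ for all $f\in S^0_\alpha(\R^k)$, and $\varepsilon^\alpha$ is injective.
\end{proof}

It remains to prove the lemma. The functions $f(\tilde\theta^M_{n+1}-\theta^M_n)$ are negligible outside the shell $n\leq|x|\leq4n$, and we cut this
shell into two parts. Near $K$, the function $f$ decreases fast enough for the functionals $u_M$. Away from $K$, it may be large, but there we can
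pass to the right-hand side of~(\ref{key}), where every term is small.

\begin{proof}[Proof of Lemma~$\ref{l3}$]
Taking the smaller of the two orders and intersecting the neighborhoods, we may assume that both systems have the same $R$ and the same $U_M$. Put
\[
g^M_n=f\bigl(\tilde\theta^M_{n+1}-\theta^M_n\bigr)\in S^0_1(M).
\]
Since $2(n+1)\leq4n$, it follows from~(\ref{a}), (\ref{c}), and~(\ref{adm}) that
\begin{equation}\label{off}
g^M_n\preceq e^{-|x|_n}\qquad\text{if } |x|\leq n,\ \text{ or if } x\in U_M\text{ and }|x|\geq4n.
\end{equation}

Choose $0<a\leq1$ and a conic neighborhood $W$ of $K$ such that $f\preceq\exp(-a|x|^{1/\alpha})$ on $W$. By~(\ref{geom}), there are $c>0$ and a conic
neighborhood $V$ of $K$ with $|x|\leq c\,\delta_V(x)$ outside $W$. Lemma~\ref{l1} with $E=V$, $d=1/c$, and $r=4R$ yields $\psi_n\preceq1$ such that
\[
1-\psi_n\preceq e^{-4Rn}\quad\text{for }x\in V,\qquad\quad\psi_n\preceq e^{-4Rn}\quad\text{for }x\notin W,\ |x|\geq n.
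\]
In the shell $n\leq|x|\leq4n$, we have $e^{-4Rn}e^{(R-1)|x|}\leq e^{-|x|}\leq\exp(-a|x|^{1/\alpha})$. Using~(\ref{d}), (\ref{adm}), and the decrease
of $f$ on $W$, we find that, in this shell,
\begin{align}
\psi_n\,g^M_n&\preceq\exp(-a|x|^{1/\alpha})&&\text{for }x\in U_M,\label{on1}\\
(1-\psi_n)\,g^M_n&\preceq e^{-|x|}&&\text{for }x\in U_M\cap V.\label{on2}
\end{align}
Set $h^M_n=(1-\psi_n)g^M_n$. Multiplication by a sequence that is $\preceq1$ on $\R^k$ preserves tameness, all estimates of the form $\preceq$, and
membership in $S^0_1(M)$. Therefore $h^M_n\in S^0_1(M)$, and
\begin{itemize}
\item[(i)] $\psi_ng^M_n$ is $\alpha$-small on $M$, by~(\ref{off}) and~(\ref{on1});
\item[(ii)] $h^M_n$ is $1$-small on $M$ if $M\subset K$, by~(\ref{off}) and~(\ref{on2}), because $U_M\cap V$ is then a conic neighborhood of $M$;
\item[(iii)] $h^M_n-h^{M'}_n$ is $1$-small on $M$ if $M\subset M'$, by~(\ref{comp}) for $\theta$ and $\tilde\theta$ (replacing $n$ by $n+1$ preserves
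smallness).
\end{itemize}
Applying~(\ref{key}) to the functions $h^M_n$, we obtain
\[
\Lambda^{\tilde\theta}_{n+1}(f)-\Lambda^\theta_n(f)=\sum_Mu_M\bigl(\psi_ng^M_n\bigr)+\sum_{M\subset K}v_M\bigl(h^M_n\bigr)+\sum_{M\subset
M'}w_{MM'}\bigl(h^M_n-h^{M'}_n\bigr).
\]
By (i)--(iii) and Lemma~\ref{l2}(B), each of the finitely many terms on the right is absolutely summable over $n$.
\end{proof}

Observe that properness was used only for the cones of $\mathcal F$, in choosing the forms $l_M$. The cone $K$ enters the construction only through
$\psi_n$, and Lemma~\ref{l1} applies to an arbitrary set. This is why no separate passage from proper cones to general ones is required.

\end{document}
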